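# Topological factors of substitutive, linear complexity and finite rank subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article describes the topological factors, of arbitrary dimension, of minimal subshifts of low complexity. First, we prove that every factor of a primitive substitution subshift is either a subshift or equicontinuous, which completes the description of Cantor factors given in [DHS99]. Second, we prove that every factor of a minimal subshift of linear complexity is either a subshift or uniformly rigid. Finally, we show that neither result extends to the next larger class. A linearly recurrent subshift of topological rank 2 can have a non-trivial connected weakly mixing factor, and a minimal subshift of topological rank at most 4 can factor onto a topologically mixing homeomorphism of the 2-torus. This settles the question on connected factors raised in [Esp23].

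## 1. Introduction

Primitive substitution subshifts, linearly recurrent subshifts, minimal subshifts of linear complexity and minimal subshifts of finite topological rank form an increasing chain of classes [DHS99, DDMP21]. Much of their theory was obtained by proving a theorem for substitutions and then moving it up this chain.

The study of factors followed the same path. Durand, Host and Skau proved that the Cantor factors of a linearly recurrent subshift are subshifts or odometers [DHS99], and Durand proved that there are only finitely many infinite subshift factors [Dur00]. For substitutions, subshift factors have also been studied algorithmically [CDK17, DL22]. Golestani and Hosseini [GH22] and Espinoza [Esp23] showed that finite topological rank passes to subshift factors, and Espinoza extended the results of [DHS99, Dur00] to the whole chain:

**Theorem 1.1** ([Esp23], Corollary 4.12 and Theorem 1.7). *Let $(X,T)$ be a minimal subshift of finite topological rank. Then every Cantor factor of $X$ is conjugate to a subshift or to an odometer, and $X$ has finitely many infinite subshift factors up to conjugacy.*

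Equicontinuous factors are also well understood, since they are determined by the continuous eigenvalues [Hos86, BDM05, BCE26]. What is missing is to know whether there are any other factors. The methods behind Theorem 1.1 do not address this. They rely on exact equalities between words, while a factor of positive dimension only provides approximate ones, and the errors add up at each use. The problem was stated as follows, with an affirmative answer expected.

**Question 1.2** ([Esp23], Question 1.8). *Must a connected factor of a minimal system of finite topological rank be equicontinuous?*

It is pointed out in [Esp23] that no result seemed to be available even for linear complexity, and we know of none for general primitive substitutions. In this article we answer Question 1.2 for each of the four classes. For substitutions the answer is affirmative, and we determine all the factors.

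**Theorem 1.3.** *Every factor of a primitive substitution subshift is either equicontinuous or conjugate to a primitive substitution subshift.*

No assumption is made on the lengths or on the matrix of the substitution. Thus the complete list of factors consists of finitely many subshifts and the group rotations associated with subgroups of the group of continuous eigenvalues. We prove a more general $\mathcal S$-adic statement in Theorem 4.1.

Recall that a system is *prime* if every factor map from it onto a non-trivial system is a conjugacy.

**Corollary 1.4.** *An infinite weakly mixing primitive substitution subshift has finitely many factors up to conjugacy. All of them are subshifts, and at least one is infinite and prime.*

A system $(Y,S)$ is *uniformly rigid* if $S^{k_j}$ converges uniformly to the identity for some sequence $k_j\to\infty$ [GM89]. The first step towards Theorem 1.3 is the following dichotomy, which applies for instance to the natural codings of all minimal interval exchanges.

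**Theorem 1.5.** *Let $(X,T)$ be a minimal subshift of linear complexity. Then every factor of $X$ is either conjugate to an infinite subshift or uniformly rigid, and not both.*

In particular, $X$ has a largest uniformly rigid factor, and only finitely many of its factors, up to conjugacy, are not factors of this one (Corollary 3.3).

Uniform rigidity cannot be replaced by equicontinuity in Theorem 1.5. The answer to Question 1.2 is negative for the smallest possible rank, even under linear recurrence.

**Theorem 1.6.** *There exists a weakly mixing, linearly recurrent subshift of topological rank 2 with a non-trivial connected factor. This factor is weakly mixing, and hence not equicontinuous.*

The example is explicit: it is obtained by alternating powers of the Fibonacci and period-doubling substitutions. In the full finite rank class, uniform rigidity fails as well.

**Theorem 1.7.** *There exists a minimal, topologically mixing, area-preserving homeomorphism of $\mathbb T^2$ that is a factor of a minimal subshift of topological rank at most 4.*

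The subshifts of non-superlinear complexity lie between the classes in Theorems 1.5 and 1.7 [DDMP21]. Our proof of Theorem 1.5 uses the complexity bound at all scales, and we leave the following open.

**Question 1.8.** *Does Theorem 1.5 hold if one only assumes $\liminf_n p_X(n)/n<\infty$?*

### 1.1. Organization

Section 2 collects the background. Theorem 1.5 is proved in Section 3 by counting first occurrences of words. In Section 4 we combine it with a convexity lemma to obtain Theorem 1.3. Sections 5 and 6, which do not depend on the two previous ones, contain the proofs of Theorems 1.6 and 1.7.

## 2. Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$. Statements from [Esp23] are numbered as in its arXiv version.

### 2.1. Basics in topological dynamics

A *system* $(Y,S)$ is a homeomorphism $S$ of a compact metric space $(Y,d)$. A *factor map* $\pi\colon(X,T)\to(Y,S)$ is a continuous surjection with $\pi T=S\pi$. An *asymptotic pair* consists of distinct points $y,y'$ with $d(S^ty,S^ty')\to0$ as $t\to+\infty$.

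The system is *topologically mixing* if, for all non-empty open sets $U,V$, the set $S^kU$ meets $V$ for all large $k$. A minimal system is *weakly mixing* if and only if $1$ is its only continuous eigenvalue. We refer to [Aus88] for this and other standard facts.

For $k\in\mathbb Z$ we set
$$\|k\|=\sup_{y\in Y}d(y,S^ky).$$
Then $\|-k\|=\|k\|$ and $\|k+k'\|\le\|k\|+\|k'\|$. If $Y$ is minimal, the supremum can be taken along any forward orbit. We will use the following observations.

- $Y$ is uniformly rigid if and only if $\inf_{k\ge1}\|k\|=0$. Finite systems and odometers have this property.
- A uniformly rigid system has no asymptotic pair, while every infinite subshift has one.
- If $\{k\in\mathbb N:\|k\|\le\varepsilon\}$ has bounded gaps for every $\varepsilon>0$, then $Y$ is equicontinuous. Indeed, each power of $S$ is then uniformly $\varepsilon$-close to one of finitely many powers.

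### 2.2. Basics in symbolic dynamics

The shift is denoted by $T$, the language of a subshift $X\subseteq\mathcal A^{\mathbb Z}$ by $\mathcal L(X)$, and the number of words of length $n$ in $\mathcal L(X)$ by $p_X(n)$. We say that $X$ has *linear complexity* if $p_X(n)\le Cn$ for some $C$ and all $n\ge1$. It is *linearly recurrent with constant $L$* if every word of length $n$ in $\mathcal L(X)$ occurs in every word of length $Ln$ in $\mathcal L(X)$. In this case $p_X(n)\le Ln$.

Given a factor map $\pi\colon(X,T)\to(Y,S)$, we write
$$\omega(r)=\sup\{d(\pi x,\pi x'):x_{[-r,r]}=x'_{[-r,r]}\}.$$
This function is non-increasing and tends to $0$.

A morphism $\tau\colon\mathcal A^+\to\mathcal B^+$ is *positive* if each $\tau(a)$ contains all the letters of $\mathcal B$. It is *proper* if the words $\tau(a)$ have a common first letter and a common last letter. We write $\langle\tau\rangle$ and $|\tau|$ for the least and the greatest length of these words.

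For a *directive sequence* $\boldsymbol\sigma=(\sigma_n\colon\mathcal A_{n+1}^+\to\mathcal A_n^+)_{n\in\mathbb N}$, we set $\sigma_{[n,m)}=\sigma_n\cdots\sigma_{m-1}$ and
$$h_n(w)=|\sigma_{[0,n)}(w)|,\qquad H_n=|\sigma_{[0,n)}|.$$
The level $X^{(n)}$ consists of the points of $\mathcal A_n^{\mathbb Z}$ all of whose words occur in some $\sigma_{[n,m)}(a)$. The subshift *generated* by $\boldsymbol\sigma$ is $X_{\boldsymbol\sigma}=X^{(0)}$. If the morphisms are positive and the lengths tend to infinity, the levels are minimal and $X^{(n)}=\bigcup_kT^k\sigma_n(X^{(n+1)})$; see [BSTY19].

We call $\boldsymbol\sigma$ *$B$-regular* if every $\sigma_n$ is positive and proper and satisfies $2\le\langle\sigma_n\rangle\le|\sigma_n|\le B$. In this case
$$\#\mathcal A_n\le B,\qquad H_{n+1}\le BH_n,\qquad H_n\le B\langle\sigma_{[0,n)}\rangle. \tag{2.1}$$

**Lemma 2.1** (cf. [Dur03]). *If $\boldsymbol\sigma$ is $B$-regular, then $X_{\boldsymbol\sigma}$ is linearly recurrent.*

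*Proof.* Let $w\in\mathcal L(X_{\boldsymbol\sigma})$, and let $n$ be least such that $\langle\sigma_{[0,n)}\rangle\ge|w|$. Then $w$ occurs in $\sigma_{[0,n)}(ab)$ for some $ab\in\mathcal L(X^{(n)})$. By positivity and properness, $ab$ occurs in every $\sigma_n\sigma_{n+1}(c)$. So $w$ occurs in every word of $\mathcal L(X_{\boldsymbol\sigma})$ of length $2H_{n+2}$, and $2H_{n+2}\le2B^4|w|$. ∎

Besides Theorem 1.1, we rely on the following results.

**Theorem 2.2.**

1. ([DDMP21], Theorem 5.5) *An infinite minimal subshift of linear complexity has finite topological rank.*
2. ([Esp23], Corollary 4.7) *An infinite subshift generated by a regular directive sequence on alphabets of at most $K$ letters has topological rank at most $K$.*
3. ([DM08]) *A minimal Cantor system of finite topological rank is conjugate to an odometer or to a subshift.*
4. ([DHS99]) *Let $X$ be an infinite primitive substitution subshift. Then $X$ is conjugate to the subshift of a proper primitive substitution, and so is every infinite subshift factor of $X$. Moreover, chains of non-injective factor maps between infinite subshifts that start at $X$ have bounded length.*

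## 3. Factors of linear complexity subshifts

In this section we prove Theorem 1.5. A factor that is not totally disconnected has many points whose orbits stay close in one time direction, and we show that this forces an approximate period. The first lemma is a classical argument going back to Mañé [Mañ79]; see also [Kat93].

**Lemma 3.1.** *Let $(Y,S)$ be a system that is not totally disconnected, and let $\varepsilon>0$. Then there is an infinite set $\Gamma\subseteq Y$ such that $\operatorname{diam}S^t\Gamma\le\varepsilon$ either for all $t\ge0$ or for all $t\le0$.*

*Proof.* The space $Y$ contains a non-degenerate continuum, and therefore non-degenerate continua $Z_j$ with $\operatorname{diam}Z_j\to0$. We are done if some $Z_j$ satisfies the first alternative.

Otherwise, let $t_j\ge0$ be the first time at which $\operatorname{diam}S^{t_j}Z_j>\varepsilon$. Then $t_j\to\infty$. Let $Z$ be a Hausdorff limit of a subsequence of $(S^{t_j}Z_j)_j$. It is a continuum of diameter at least $\varepsilon$, and $\operatorname{diam}S^tZ\le\varepsilon$ for all $t\le-1$. We take $\Gamma=S^{-1}Z$. ∎

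**Proposition 3.2.** *Let $X$ be a minimal subshift with $p_X(n)\le Cn$ for all $n\geq 1$, let $\pi\colon(X,T)\to(Y,S)$ be a factor map, and let $\varepsilon>0$. Suppose that there are distinct points $x^1,\dots,x^M\in X$, with $M>4C$, such that*
$$d(S^t\pi x^i,S^t\pi x^j)\le\varepsilon\quad\text{for all }i,j\text{ and all }t\ge0.$$
*Then $\|k\|\le(48C+5)\varepsilon$ for some $k\ge1$.*

*Proof.* We write $x=x^1$ and $y_t=S^t\pi x$. We fix $r\ge1$ such that $\omega(r)\le\varepsilon$ and the words $x^i_{[-r,r]}$ are distinct.

**Claim 3.2.1.** *For every $N\ge r$ there is $q\in[1,N]$ such that*
$$d(y_t,y_{t+q})\le3\varepsilon\quad\text{for }0\le t\le N. \tag{3.1}$$

*Proof.* Consider the words $x^i_{[-r-s,\,4N-r-s)}$ with $1\le i\le M$ and $0\le s<N$. Each of these intervals contains $[-r,N+r]$. Since $MN>p_X(4N)$, two different pairs $(i,s)$ and $(j,s')$ give the same word. The choice of $r$ excludes $s=s'$, so we may assume that $q=s-s'>0$.

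For $0\le t\le N$, the points $T^tx^i$ and $T^{t+q}x^j$ agree on $[-r,r]$, so their images under $\pi$ are $\varepsilon$-close. These images are $\varepsilon$-close to $y_t$ and $y_{t+q}$, respectively. □

Let $q(N)$ be the least $q\ge1$ satisfying (3.1). This is a non-decreasing function of $N$. If it is bounded, its final value $k$ satisfies $\|k\|\le3\varepsilon$ and we are done. So we may fix $N_1\ge r$ such that $k:=q(N_1)>2r$.

For $t\ge0$, we set $w_t=x_{[t-r,\,t-r+2k)}$ and
$$e(t)=\sup\{d(\pi z,S^k\pi z):z\in X,\ z_{[-r,\,2k-r)}=w_t\}.$$
The number $e(t)$ depends only on $w_t$. Since $[-r,2k-r)$ contains $[-r,k+r]$,
$$d(y_t,y_{t+k})\le e(t)\le d(y_t,y_{t+k})+2\varepsilon.$$
In particular, $e(t)\le5\varepsilon$ for $t\le N_1$.

If $t>N_1$, then $q=q(t)$ lies in $[k,t]$. We can therefore apply (3.1), with $N=t$, at the times $t-q$ and $t-q+k$. This gives $e(t)\le e(t-q)+8\varepsilon$. Hence the numbers $E_m=\max\{e(t):0\le t<mk\}$ satisfy
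$$E_1\le5\varepsilon,\qquad E_{m+1}\le E_m+8\varepsilon\quad(m\ge1). \tag{3.2}$$

**Claim 3.2.2.** *We have $E_{m+1}>E_m$ for at most $6C$ values of $m\geq 1$.*

*Proof.* Call $s\ge0$ *new* if the word $x_{[s-r,\,s-r+3k)}$ differs from the corresponding words at all times in $[0,s)$. There are at most $p_X(3k)\le3Ck$ new times.

If $E_{m+1}>E_m$, there is $t\in[mk,(m+1)k)$ such that $w_t\neq w_{t'}$ for all $0\le t'<t$. Then every $s\in(t-k,t]$ is new, because the word at time $s$ contains this occurrence of $w_t$. So the interval $[(m-1)k,(m+1)k)$ contains at least $k$ new times. Each time belongs to at most two of these intervals, and the claim follows. □

By (3.2) and the claim, $\|k\|\le\sup_mE_m\le5\varepsilon+48C\varepsilon$. ∎

*Proof of Theorem 1.5.* Let $\pi\colon(X,T)\to(Y,S)$ be a factor map. The two alternatives exclude each other, since infinite subshifts have asymptotic pairs.

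If $Y$ is totally disconnected, it is finite or a Cantor space, and the result follows from Theorem 2.2(1) and Theorem 1.1.

Otherwise, let $\varepsilon>0$ and take $\Gamma$ from Lemma 3.1. The system $(X,T^{-1})$ is conjugate to the mirror image of $X$, which has the same complexity, and $\|k\|$ does not change when $S$ is replaced by $S^{-1}$. So we may assume that $\operatorname{diam}S^t\Gamma\le\varepsilon$ for all $t\ge0$. Since $\pi^{-1}\Gamma$ is infinite, Proposition 3.2 gives $k\ge1$ with $\|k\|\le(48C+5)\varepsilon$. As $\varepsilon$ is arbitrary, $Y$ is uniformly rigid. ∎

**Corollary 3.3.** *Let $X$ be a minimal subshift of linear complexity. A factor of $X$ is uniformly rigid if and only if it has no asymptotic pair, and this holds for all but finitely many factors up to conjugacy. Moreover, there is a uniformly rigid factor $X_{\mathrm{rig}}$ through which every factor map from $X$ onto a uniformly rigid system factorizes.*

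*Proof.* The first assertion follows from Theorems 1.5, 2.2(1) and 1.1. For the second, let $X_{\mathrm{rig}}$ be the quotient of $X$ by the intersection of the relations $\{(x,x'):\pi x=\pi x'\}$, where $\pi$ ranges over the factor maps onto uniformly rigid systems. The induced maps separate the points of $X_{\mathrm{rig}}$. So this system has no asymptotic pair, and it is therefore uniformly rigid. ∎

## 4. Factors of substitutive subshifts

We identify $\ell\in\mathbb R^{\mathcal A}$ with a linear form on $\mathbb R^{\mathcal A}$, and also with the additive function it defines on words. For $\ell\in\mathbb R^{\mathcal A_n}$, the composition $\ell\sigma_{[n,m)}$ is then an element of $\mathbb R^{\mathcal A_m}$. The goal of this section is the following result.

**Theorem 4.1.** *Let $\boldsymbol\sigma$ be a $B$-regular directive sequence. Suppose that there is a constant $A$ such that, for all $n\in\mathbb N$ and $\ell\in\mathbb R^{\mathcal A_n}$,*
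$$\liminf_{m\to\infty}|\ell\sigma_{[n,m)}|_\infty=0\quad\Longrightarrow\quad\sum_{m\ge n}|\ell\sigma_{[n,m)}|_\infty\le A|\ell|_\infty. \tag{4.1}$$
*Then every factor of $X_{\boldsymbol\sigma}$ is either conjugate to a subshift or equicontinuous.*

In view of Theorem 1.5, we have to pass from a possibly very sparse sequence of approximate periods to a set of them with bounded gaps. Writing a long period as a sum of many short ones would make the error too large. The next lemma lets us use a bounded number of terms.

### 4.1. A convexity lemma

The proof is a quantitative form of the known fact that a sum of $D$ arcs with independent directions in $\mathbb R^D$ has non-empty interior; compare [BJJ19].

We call $F\subseteq\mathbb Z^D$ *chained* if any two of its points are joined by a finite sequence in $F$ whose steps have $\ell^1$-norm at most $2$.

**Lemma 4.2.** *Let $F\subseteq\mathbb Z^D$ be a chained set containing $0$ and the standard basis vectors. Let $\nu\colon\mathbb Z^D\to[0,\infty)$ be even and subadditive, with $\nu\le\delta$ on $F$. Suppose that $v\in\mathbb Z^D$ satisfies $|\ell(v)|\le R$ for every linear form $\ell$ with $\sup_F|\ell|\le1$. Then*
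$$\nu(v)\le D(R+D+3)\delta.$$

*Proof.* By the Hahn–Banach theorem, $v\in R\,\overline{\operatorname{conv}}(\pm F)$. The origin is interior to $\operatorname{conv}(\pm F)$, so $v\in(R+1)\operatorname{conv}(\pm F')$ for some finite $F'\subseteq F$. We enlarge $F'$, keeping it finite, so that it is chained and contains $0$ and the basis vectors.

Choose $v_1,\dots,v_D\in F'$ maximizing $|\det(v_1,\dots,v_D)|$. They form a basis of $\mathbb R^D$. By Cramer's rule, the coordinates in this basis of all points of $F'$ lie in $[-1,1]$.

Let $\phi_i\colon[0,1]\to\mathbb R^D$ be a polygonal path from $0$ to $v_i$, with vertices in $F'$ and edges of $\ell^1$-length at most $2$. The map $(t_i)_i\mapsto\sum_i\phi_i(t_i)$ induces a continuous map
$$\mathbb R^D/\mathbb Z^D\longrightarrow\mathbb R^D/(\mathbb Zv_1+\dots+\mathbb Zv_D).$$
By linear interpolation, it is homotopic to the homeomorphism induced by $(t_i)_i\mapsto\sum_it_iv_i$. So it has degree $\pm1$ and is onto. Hence
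$$v=\sum_i\phi_i(t_i)+\sum_im_iv_i$$
for some $t_i\in[0,1]$ and $m_i\in\mathbb Z$. Comparing coordinates gives $|m_i|\le R+1+D$.

Each $\phi_i(t_i)$ is at $\ell^1$-distance at most $1$ from some $f_i\in F'$. Thus $v-\sum_if_i-\sum_im_iv_i$ is an integer vector of $\ell^1$-norm at most $D$. We conclude that $v$ is a sum of at most $D+D(R+1+D)+D$ elements of $\pm F$. ∎

### 4.2. Approximate periods and cuts

In this subsection and the next, $\boldsymbol\sigma$ is $B$-regular, $X=X_{\boldsymbol\sigma}$ is linearly recurrent with an integer constant $L$, and $\pi\colon(X,T)\to(Y,S)$ is a factor map onto a uniformly rigid system.

By compactness, there are points $u^{(n)}\in X^{(n)}$ with $u^{(n)}=\sigma_n(u^{(n+1)})$ for all $n$. We write $u=u^{(0)}$ and $y_t=S^t\pi u$. A *prefix* of $u^{(n)}$ means a possibly empty word $u^{(n)}_{[0,j)}$. The *cuts of level $n$* are the numbers $h_n(w)$, where $w$ is a prefix of $u^{(n)}$.

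Let $n<m$, let $w$ be a prefix of $u^{(m)}$, and let $c=|\sigma_{[n,m)}(w)|$. Since $\sigma_{m-1}$ is proper,
$$T^cu^{(n)}\text{ and }u^{(n)}\text{ agree on }[-g,g),\quad\text{where }g=\langle\sigma_{[n,m-1)}\rangle. \tag{4.2}$$

We define
$$\theta_n=\sup\{d(y_{c+s},y_s):c\text{ is a cut of level }n,\ 0\le s\le5LH_n\},\qquad\eta_n=\theta_n+\omega(H_n).$$

**Lemma 4.3.**

1. *$\liminf_n\eta_n=0$.*
2. *If $|i-j|\le H_n$ and $d(y_{i+s},y_{j+s})\le\delta$ for $0\le s\le4LH_n$, then $\|i-j\|\le\delta+2\omega(H_n)$.*
3. *$\|h_n(a)\|\le2\eta_n$ for every $a\in\mathcal A_n$.*

*Proof.* (1) Given $k\ge1$, let $n$ be least such that $\langle\sigma_{[0,n-1)}\rangle\ge2k$. By (2.1), $k\le H_n\le2B^3k$.

Let $c$ be a cut of level $n$ and let $0\le s\le5LH_n$. We write $s=jk+s'$ with $0\le s'<k$, so that $j\le10LB^3$. By (4.2), $d(y_{c+s'},y_{s'})\le\omega(k)$. Hence $d(y_{c+s},y_s)\le\omega(k)+2j\|k\|$, and so
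$$\eta_n\le2\omega(k)+20LB^3\|k\|.$$
We now let $k\to\infty$ along a sequence with $\|k\|\to0$.

(2) We may assume that $k=j-i\ge0$. Let $z\in X$. By linear recurrence, there is $s\in[0,4LH_n]$ such that $z$ and $T^{i+s}u$ agree on $[-H_n,3H_n)$. Then $\pi z$ and $S^k\pi z$ are $\omega(H_n)$-close to $y_{i+s}$ and $y_{j+s}$, respectively.

(3) We apply (2), with $\delta=2\theta_n$, to two consecutive cuts at distance $h_n(a)$. ∎

### 4.3. Proof of main result

*Proof of Theorem 4.1.* By Lemma 2.1 and Theorem 1.5, it is enough to prove that the uniformly rigid factor $Y$ is equicontinuous. We fix $\delta>0$ and, using Lemma 4.3(1), a level $n$ with $\eta_n\le\delta$. From now on, cuts are of level $n$. They have bounded gaps, so it suffices to show that every cut $k$ satisfies $\|k\|\le C\delta$, with $C$ depending only on $A$ and $B$.

For $t\ge0$, let $w$ be the longest prefix of $u^{(n)}$ with $h_n(w)\le t$, and let $P(t)\in\mathbb Z^{\mathcal A_n}$ be the vector counting the occurrences of each letter in $w$. Then
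$$t=h_n(P(t))+\rho(t),\qquad0\le\rho(t)<H_n.$$
We define $\nu(v)=\|h_n(v)\|$ for $v\in\mathbb Z^{\mathcal A_n}$ and, for every cut $k$,
$$F_k=\{P(t+k)-P(t)-P(k):t\ge0\}.$$
The set $F_k$ contains $0$ and is chained. Since $\rho(k)=0$,
$$h_n\big(P(t+k)-P(t)-P(k)\big)=\rho(t)-\rho(t+k). \tag{4.3}$$

**Claim 4.1.1.** *For every cut $k$, the numbers $\|k\|$ and $\sup_{F_k}\nu$ differ by at most $2\delta$.*

*Proof.* By the definition of $\theta_n$, we have $d(y_{t+s},y_{\rho(t)+s})\le\theta_n$ for $t\ge0$ and $0\le s\le4LH_n$. For the same $s$, it follows that
$$d(y_{\rho(t)+s},y_{\rho(t+k)+s})\le\|k\|+2\theta_n.$$
Lemma 4.3(2) then gives $\|\rho(t)-\rho(t+k)\|\le\|k\|+2\eta_n$. Conversely,
$$d(y_t,y_{t+k})\le\|\rho(t)-\rho(t+k)\|+2\theta_n.$$
We take suprema over $t\ge0$ and use (4.3). □

Let $\mathcal K$ be the set of cuts $k$ with $\|k\|\le\delta$. Let $F$ be the union of the standard basis and the sets $F_k$, $k\in\mathcal K$. Then $F$ is chained and contains $0$. By the claim and Lemma 4.3(3), $\nu\le3\delta$ on $F$.

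**Claim 4.1.2.** *Let $R=3AB(1+B)+B$. If $\ell$ is a linear form with $\sup_F|\ell|\le1$, then $\sup_{F_k}|\ell|\le R$ for every cut $k$.*

*Proof.* Since $|\ell|_\infty\le1$, (2.1) gives $|\ell(P(t))|\le Bt/H_n$. We choose $t_j\to\infty$ such that $\ell(P(t_j))/t_j$ has a limit $c$, and we set $\ell'=\ell-ch_n$. Then $\ell'(P(t_j))=o(t_j)$ and $|c|H_n\le B$. By (4.3),
$$|\ell-\ell'|\le B\quad\text{on the basis vectors and on every }F_k. \tag{4.4}$$

For fixed $k$, telescoping gives
$$\sum_{0\le t<t_j}\ell'\big(P(t+k)-P(t)\big)=k\,\ell'(P(t_j))+O(1)=o(t_j).$$
So $-\ell'(P(k))$ is a limit of averages of values of $\ell'$ on $F_k$. Therefore
$$|\ell'(P(k))|\le1+B\quad\text{for all }k\in\mathcal K. \tag{4.5}$$

Next we produce many elements of $\mathcal K$. By Lemma 4.3(1), there are levels $n<m_1<m_2<\cdots$ such that
$$2B\sum_j\eta_{m_j}\le\delta\qquad\text{and}\qquad\langle\sigma_{[n,m_j-1)}\rangle\ge B\sum_{i<j}|\sigma_{[n,m_i)}|\quad\text{for all }j.$$
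Among the words $\sigma_{[n,m_j)}(w)$, where $w$ is a prefix of $u^{(m_j)}$ of length at most $B$, let $v_j$ be one that maximizes $|\ell'|$.

If $j_1<\dots<j_p$, then $v_{j_p}\cdots v_{j_1}$ is a prefix of $u^{(n)}$. This follows by induction on $p$ from (4.2) and the second condition on the levels. The corresponding cut belongs to $\mathcal K$, by Lemma 4.3(3) and the first condition.

Thus (4.5) shows that all the finite subsums of $\sum_j\ell'(v_j)$ are bounded by $1+B$ in absolute value. In particular, $\ell'(v_j)\to0$. Every letter of $\mathcal A_{m_j}$ occurs in $u^{(m_j)}_{[0,B)}$, so
$$|\ell'\sigma_{[n,m_j)}|_\infty\le2|\ell'(v_j)|\longrightarrow0.$$
Hypothesis (4.1) now gives $\sum_{m\ge n}|\ell'\sigma_{[n,m)}|_\infty\le A(1+B)$.

By repeated desubstitution, every prefix of $u^{(n)}$ can be written as $\sigma_{[n,m)}(w_m)\cdots\sigma_n(w_{n+1})w_n$, with $|w_i|\le B$ for all $i$. Hence $|\ell'(P(t))|\le AB(1+B)$ for all $t\ge0$. The claim follows from this and (4.4). □

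We can now finish the proof. Let $k$ be any cut. By Claim 4.1.2 and Lemma 4.2, $\nu\le3B(R+B+3)\delta$ on $F_k$. Claim 4.1.1 then gives
$$\|k\|\le\big(3B(R+B+3)+2\big)\delta.\qquad∎$$

*Proof of Theorem 1.3.* Finite systems are equicontinuous, so we assume that $X$ is infinite. By Theorem 2.2(4), after passing to a power, we may suppose that $X$ is generated by a constant regular sequence $(\sigma,\sigma,\dots)$. By the same result, it only remains to check (4.1).

Let $M$ be the linear map $\ell\mapsto\ell\sigma$, and suppose that $\liminf_m|M^m\ell|_\infty=0$. Let $\ell_\lambda\neq0$ be the component of $\ell$ in a complex generalized eigenspace of $M$. Let $i$ be maximal such that $(M-\lambda)^i\ell_\lambda\ne0$. Then
$$(M-\lambda)^iM^m\ell_\lambda=\lambda^m(M-\lambda)^i\ell_\lambda,$$
which forces $|\lambda|<1$. So $\ell$ lies in the sum of the generalized eigenspaces with $|\lambda|<1$. On this subspace the norm of $M^m$ decays exponentially, and (4.1) follows. ∎

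*Proof of Corollary 1.4.* A minimal weakly mixing system has no non-trivial equicontinuous factor. By Theorem 1.3, all the non-trivial factors are therefore infinite subshifts, and there are finitely many of them by Theorem 1.1. The last term of a chain of maximal length, as in Theorem 2.2(4), is prime. ∎

## 5. A connected factor of a linearly recurrent subshift

In this section we prove Theorem 1.6, which also shows that (4.1) cannot be removed from Theorem 4.1. We use the squares of the Fibonacci and period-doubling substitutions,
$$\beta\colon a\mapsto aba,\ b\mapsto ab,\qquad\gamma\colon a\mapsto abaa,\ b\mapsto abab.$$
Let $X$ be the minimal subshift generated by
$$\boldsymbol\sigma=(\beta^{(7)},\gamma^{(1!)},\beta^{(3)},\gamma^{(2!)},\beta^{(3)},\gamma^{(3!)},\beta^{(3)},\dots),$$
where $\tau^{(m)}$ stands for $m$ consecutive terms equal to $\tau$. The $j$th run of $\gamma$ starts at the index $n_j$, where $n_1=7$ and $n_{j+1}=n_j+j!+3$.

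Since $\gamma(c)=abac$ for $c\in\{a,b\}$, there are words $w_m$ such that
$$\gamma^m(c)=w_mc\quad\text{for }c\in\{a,b\},\qquad w_{m+1}=\gamma^m(aba)w_m. \tag{5.1}$$

### 5.1. The subshift

Let $p_n=h_n(a)$ and $q_n=h_n(b)$. The morphisms $\beta$ and $\gamma$ replace $(p,q)$ by $(2p+q,p+q)$ and $(3p+q,2p+2q)$, respectively. Hence $(p_7,q_7)=(987,610)$, and for all $n$
$$q_n\le p_n\le2q_n,\qquad\gcd(p_n,q_n)=1. \tag{5.2}$$
The inequalities follow by induction. For the last assertion, note that the two linear maps have determinants $1$ and $4$, and that both $\gamma$ and $\beta^3$ preserve the class $(1,0)$ modulo $2$.

Moving the initial $a$ of each image to its end turns $\beta$ and $\gamma$ into the positive and proper morphisms
$$\bar\beta\colon a\mapsto baa,\ b\mapsto ba,\qquad\bar\gamma\colon a\mapsto baaa,\ b\mapsto baba.$$
On bi-infinite words, $\bar\beta=T\beta$ and $\bar\gamma=T\gamma$. So the corresponding $4$-regular sequence generates a subshift contained in $X$, which equals $X$ by minimality. By Lemma 2.1, $X$ is linearly recurrent.

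Desubstitution is unique at every level. In an image under $\beta$, the blocks start exactly one position before the letters $b$. In an image under $\gamma$ of a point of $X^{(n+1)}$, the word $aaa$ occurs, and it can only start at the third position of a block. Hence, for every $n$, the closed sets
$$T^i\sigma_{[0,n)}\big(\{z\in X^{(n)}:z_0=c\}\big),\qquad c\in\{a,b\},\ 0\le i<h_n(c), \tag{5.3}$$
form a partition of $X$. In particular, they are clopen.

The next proof follows the usual approach to eigenvalues, as in [Hos86, BDM05].

**Lemma 5.1.** *The subshift $X$ is weakly mixing.*

*Proof.* Let $g$ be a continuous function of modulus one with $g\circ T=e^{2\pi i\theta}g$. Let $w\in\mathcal L(X^{(n)})$, let $z\in X^{(n)}$ start with $w$, and let $x=\sigma_{[0,n)}(z)$. Both $x$ and $T^{h_n(w)}x$ start with $\sigma_{[0,n-1)}(a)$. We shift both points to the middle of this word and use the uniform continuity of $g$. This shows that, for all large $n$,
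$$\operatorname{dist}(\theta h_n(w),\mathbb Z)<\tfrac13\quad\text{for all }w\in\mathcal L(X^{(n)}).$$

For these $n$, let $\psi_n(c)\in(-\frac13,\frac13)$ be congruent to $\theta h_n(c)$ modulo $1$, and extend $\psi_n$ additively to words. Induction on $|w|$ gives $|\psi_n(w)|<\frac13$ for all $w\in\mathcal L(X^{(n)})$. In particular, $\psi_{n+1}=\psi_n\sigma_n$.

Let $\chi(a)=1$ and $\chi(b)=-2$, so that $\chi\gamma=\chi$. For large $j$ we write
$$\psi_{n_j}(w)=s_j|w|+t_j\chi(w).$$
Let $m=j!$. By (5.1) and induction, the word $v=\gamma^{m-1}(a)\cdots\gamma(a)a$ is a prefix of $w_m$. So $v$ and $\gamma^m(a)$ belong to $\mathcal L(X^{(n_j)})$. We have
$$\psi_{n_j}(\gamma^m(a))-\psi_{n_j}(a)=(4^m-1)s_j,\qquad3\psi_{n_j}(v)=(4^m-1)s_j+3mt_j.$$
It follows that $|s_j|+|t_j|\le2/j!$.

On the other hand, composition with $\gamma$ acts by $(s,t)\mapsto(4s,t)$, and composition with $\beta^3$ is invertible. So there is a constant $c>0$ such that $|s_{j+1}|+|t_{j+1}|\ge c(|s_j|+|t_j|)$ for all large $j$.

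The two estimates are compatible only if $\psi_{n_j}=0$ for large $j$. Then $\theta p_{n_j}$ and $\theta q_{n_j}$ are integers, and $\theta\in\mathbb Z$ by (5.2). ∎

### 5.2. Almost commuting words

We now consider words whose letters are complex numbers. Juxtaposition denotes concatenation, and words of equal length are added letter by letter.

**Lemma 5.2.** *Let $U,V$ be complex words of lengths $p,q$, with $q\le p\le2q$, and let $\varepsilon=|UV-VU|_\infty$. Let $W$ be any concatenation of copies of $U$ and $V$.*

1. *We have $|W_{i+p}-W_i|\le3\varepsilon$ whenever both letters are defined.*
2. *If $U'=WU$ and $V'=WV$, then $|U'V'-V'U'|_\infty\le6\varepsilon$.*
3. *If $U'=UVU$ and $V'=\frac12(UV+VU)$, then $|U'V'-V'U'|_\infty=\varepsilon/2$.*

*Proof.* We transform $UW$ into $WU$ by moving $U$ past one block of $W$ at a time. Passing a copy of $U$ changes nothing. Passing a copy of $V$ changes the letters in a window of length $p+q$, each by at most $\varepsilon$. The left endpoints of these windows are at least $q$ apart, so each position lies in at most three windows.

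When we move $V$ instead, the left endpoints are at least $p$ apart, so each position lies in at most two windows. Therefore
$$|UW-WU|_\infty\le3\varepsilon,\qquad|VW-WV|_\infty\le2\varepsilon.$$

Item (1) is the first inequality read at position $i+p$. For (2), we compare successively $UWV$, $WUV$, $WVU$ and $VWU$, with errors $3\varepsilon$, $\varepsilon$ and $2\varepsilon$. For (3), we write
$$U'V'=(UV)\,U\,V',\qquad V'U'=V'\,U\,(VU),$$
and observe that $UV-V'=V'-VU=\frac12(UV-VU)$. ∎

Thus a run of $\gamma$, however long, multiplies the commutation error by at most $6$, while each $\beta$ allows us to halve it.

*Proof of Theorem 1.6.* We define complex words $U_n,V_n$ of lengths $p_n,q_n$, for $n\ge7$, and we write $\varepsilon_n=|U_nV_n-V_nU_n|_\infty$.

Let $\zeta$ be the $1597$th root of unity with $\zeta^{987}=e^{2\pi i/1597}$, and let $U_7V_7=(\zeta^t)_{0\le t<1597}$. Then $V_7U_7$ is $U_7V_7$ multiplied by $\zeta^{987}$, so $\varepsilon_7<1/250$. Next we set
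$$(U_{n+1},V_{n+1})=\begin{cases}(U_nV_nU_nU_n,\ U_nV_nU_nV_n)&\text{if }\sigma_n=\gamma,\\[2pt]\big(U_nV_nU_n,\ \tfrac12(U_nV_n+V_nU_n)\big)&\text{if }\sigma_n=\beta.\end{cases}$$

Let $f_n\colon X\to\mathbb C$ be the continuous function whose value on the set (5.3) is the letter at position $i$ of $U_n$ if $c=a$, and of $V_n$ if $c=b$. Then $f_{n+1}=f_n$ if $\sigma_n=\gamma$, and $|f_{n+1}-f_n|_\infty\le\varepsilon_n/2$ if $\sigma_n=\beta$. By (5.1) and Lemma 5.2(2) and (3),
$$\varepsilon_{n_{j+1}}\le\tfrac34\varepsilon_{n_j},\qquad|f_{n_{j+1}}-f_{n_j}|_\infty\le6\varepsilon_{n_j}.$$

So $f_{n_j}$ converges uniformly to a continuous function $f$, and $|f-f_{n_j}|_\infty\le24\varepsilon_{n_j}$. Since $f_7$ takes every $1597$th root of unity as a value and $|f-f_7|_\infty<1/10$, the function $f$ is not constant.

Along any orbit, the values of $f_n$ form a concatenation of copies of $U_n$ and $V_n$. Lemma 5.2(1) therefore gives
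$$|f\circ T^{p_{n_j}}-f|_\infty\le51\varepsilon_{n_j}\longrightarrow0.$$

Let $Y\subseteq\mathbb C^{\mathbb Z}$ be the image of $X$ under $x\mapsto(f(T^tx))_{t\in\mathbb Z}$, and let $S$ be the shift. Then $(Y,S)$ is a non-trivial uniformly rigid factor of $X$. It is weakly mixing by Lemma 5.1.

To see that $Y$ is connected, let $E\subseteq Y$ be clopen. By uniform rigidity, $S^kE=E$ for some $k\ge1$. So the indicator function of $E$ is a finite sum of continuous eigenfunctions, and it is constant by weak mixing.

Finally, $X$ is infinite because $Y$ is. Its topological rank is at most $2$ by Theorem 2.2(2), applied to the sequence built from $\bar\beta$ and $\bar\gamma$. The rank is exactly $2$, since an infinite subshift is not an odometer. ∎

## 6. A mixing factor on the torus

In this section we prove Theorem 1.7. We use the approximation by conjugation method of Anosov and Katok [AK70]. Mixing comes from shears whose effective time ranges cover all large times, an idea used by Fayad [Fay02]. The difficulty is to choose the shears so that, at each stage, four words suffice to follow the orbits.

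We give $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ its Euclidean distance $d$. A set is *$\eta$-dense* if every point is at distance less than $\eta$ from it.

Let $M$ be the matrix with rows $(1,1,1)$, $(1,0,0)$ and $(0,1,0)$. It is primitive and unimodular, its Perron eigenvalue $\lambda$ is cubic, and its other eigenvalues have modulus less than $1$. Let $\alpha=(\lambda^{-1},\lambda^{-2})$. Then $(1,\alpha)$ is a Perron eigenvector with rationally independent coordinates. We write $R(z)=z+\alpha$.

### 6.1. Following a slowly drifting orbit

**Lemma 6.1.** *For every $\varepsilon>0$ there are arbitrarily large integers $h_1,h_2,h_3$ with $d(h_i\alpha,0)\le\varepsilon$, and a number $\rho>0$, having the following property.*

*Let $t',t''$ be integers with $t''-t'\ge1/\rho$. Let $\xi\colon[t',t'']\to\mathbb R^2$ be $\rho$-Lipschitz, with $d(t\alpha+\xi(t),0)\le4\varepsilon$ for $t\in\{t',t''\}$. Then $[t',t'']$ can be cut into intervals with lengths in $\{h_1,h_2,h_3\}$ such that, on each of these intervals $[\tau,\tau+h_i]$,*
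$$d\big(t\alpha+\xi(t),(t-\tau)\alpha\big)\le13\varepsilon.$$
*Moreover, the sequence of lengths can be taken to start with $h_1,h_2,h_3$ and to end with $h_1$.*

*Proof.* Let $b_i=(h_i,p_i)\in\mathbb Z\times\mathbb Z^2$ be the columns of $M^N$. They form a basis of $\mathbb Z^3$ in which $(1,\alpha)$ has positive coordinates. As $N\to\infty$, we have $h_i\to\infty$ and $h_i\alpha-p_i\to0$. We fix a large $N$ with $|h_i\alpha-p_i|\le\varepsilon$ for all $i$. We set $h=h_1+h_2+h_3$ and require $\rho h\le\min(\varepsilon,1/4)$.

We first cut off the three prescribed intervals on the left and the one on the right. At their endpoints, $d(t\alpha+\xi(t),0)\le8\varepsilon$. The remaining interval $I$ has length at least $1/(2\rho)$. There is an affine map $\zeta\colon I\to\mathbb R^2$, with $|\zeta|\le8\varepsilon$, such that the curve
$$c(t)=\big(t,\ t\alpha+\xi(t)-\zeta(t)\big),\qquad t\in I,$$
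has both endpoints in $\mathbb Z^3$.

The map $\xi-\zeta$ is $(1+32\varepsilon)\rho$-Lipschitz. So, if $\rho$ is small enough, the three coordinates of $c(t)$ in the basis $(b_i)$ are increasing. We take their integer parts, increasing them one at a time when several jump together. This gives a lattice path with steps $b_1,b_2,b_3$ joining the endpoints of $c$. We cut $I$ at the first coordinates of its vertices.

Each vertex $(\tau,p)$ has the form $c(t)-\sum_i\theta_ib_i$, with $t\in I$ and $0\le\theta_i\le1$. Thus $|t-\tau|\le h$ and
$$|\tau\alpha-p+\xi(\tau)|\le|\zeta(t)|+3\varepsilon+|\xi(\tau)-\xi(t)|\le12\varepsilon.$$
Since $\xi$ varies by at most $\varepsilon$ on each interval, the lemma follows. ∎

### 6.2. The construction

Let $\eta_n=2^{-n}$ and $\Delta(t)=\max(0,1-|t|)$.

At the start of stage $n\ge1$ we have an area-preserving homeomorphism $G_{n-1}$ of $\mathbb T^2$, a unit vector $u_n$ of rational direction, and numbers $\Lambda_n\ge1$ and $s_n\in(0,1]$. We write $w_n=\Lambda_n/s_n$ and $w_0=1$. The following conditions hold for all $z\in\mathbb T^2$:

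- $(a_n)$ $G_{n-1}(z+[0,\Lambda_n]u_n)$ is $\eta_n$-dense;
- $(b_n)$ $G_{n-1}(z+[0,w_{n-1}s_n]u_n)$ has diameter less than $\eta_n$;
- $(c_n)$ $G_{n-1}(z+\mathbb Ru_n)$ is $\eta_{n+1}$-dense.

Condition $(c_n)$ excludes only finitely many rational directions. To start, we take $G_0=\mathrm{id}$, a vector $u_1$ satisfying $(c_1)$, and $s_1=1/4$. We let $\Lambda_1$ be the length of the closed lines of direction $u_1$. Conditions below that involve $q_{n-1}$ or $P_{n-1}$ are omitted when $n=1$.

**Step 1: three lengths.** We choose $\varepsilon_n\in(0,1)$ such that $\varepsilon_n\le1/(8|q_{n-1}|)$ and
$$d(z,z')\le15\varepsilon_n\quad\Longrightarrow\quad d(G_{n-1}z,G_{n-1}z')<\eta_n. \tag{6.1}$$
Lemma 6.1, applied to $\varepsilon_n$, gives integers $h_n(1),h_n(2),h_n(3)\ge P_{n-1}$ and a number $\rho_n$. We also require that $\{G_{n-1}(t\alpha):t\in\mathbb Z,\ 0\le t<h_n(1)\}$ be $\eta_n$-dense.

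**Step 2: the comb.** We choose positive integers $W_n,Q_n,J_n$, in this order, such that:

- $W_n\ge\max(w_n,2\Lambda_n/\rho_n)$;
- $\{2jW_n\alpha:0\le j\le Q_n\}$ is $\varepsilon_n$-dense;
- $J_n\ge Q_n\Lambda_n/\varepsilon_n$.

The *comb* is the function
$$\kappa_n(t)=\Lambda_n\sum_{j\in\mathbb Z}\Delta\Big(\frac j{J_n}-1\Big)\,\Delta\Big(\frac{t-2jW_n}{w_n}\Big).$$
It is $s_n$-Lipschitz, has maximum $\Lambda_n$, and vanishes outside $(0,4J_nW_n)$. The heights of its teeth vary slowly, so
$$|\kappa_n(t-2jW_n)-\kappa_n(t)|\le\varepsilon_n\quad\text{for }t\in\mathbb R,\ 0\le j\le Q_n. \tag{6.2}$$
We choose an integer $h_n(4)\ge\max(4J_nW_n,P_{n-1})$ with $d(h_n(4)\alpha,0)\le\varepsilon_n$, and we set $D_n=2Q_nW_n+h_n(4)+1$.

**Step 3: the next amplitude and slope.** Let $\Lambda_{n+1}$ be the length of the closed lines of direction $u_n$. We choose $s_{n+1}\le\min(\rho_n/2,\varepsilon_n/D_n)$ so small that $w_{n+1}\ge w_n+1$ and all the sets $G_{n-1}(z+[0,w_ns_{n+1}]u_n)$ have diameter less than $\eta_{n+1}$.

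**Step 4: the shear.** We choose $q_n\in\mathbb Z^2$ orthogonal to $u_n$, and a real number $P_n$, such that
$$|q_n|\ge1/\varepsilon_n,\qquad q_n\cdot\alpha\equiv1/P_n\pmod1,\qquad P_n\ge100(D_n+w_{n+1}+1/\rho_n).$$
This is possible because $q\cdot\alpha$ is irrational for every non-zero $q\in\mathbb Z^2$. We define the $P_n$-periodic functions
$$\Psi_n(t)=\Lambda_n\sum_{i\in\mathbb Z}\Delta\Big(\frac{t-(i+\frac13)P_n}{W_n}\Big),\qquad\Phi_n(t)=\Psi_n(t)+\sum_{i\in\mathbb Z}\kappa_n\big(t-(i+\tfrac12)P_n\big).$$
Each period of $\Phi_n$ contains one wide bump and one comb, with disjoint supports. The function $\Phi_n$ is $s_n$-Lipschitz and vanishes on $[-P_n/4,P_n/4]$. We set
$$g_n(z)=z+\Phi_n(P_n\,q_n\cdot z)\,u_n,\qquad G_n=G_{n-1}g_n.$$
The map $g_n$ translates each line of direction $u_n$ along itself, so it is an area-preserving homeomorphism.

**Step 5: the next direction.** By the last observation, $(c_n)$ and Step 3, conditions $(a_{n+1})$ and $(b_{n+1})$ hold with $u_n$ in place of $u_{n+1}$. By compactness, they hold for all unit vectors close to $u_n$. So we can choose $u_{n+1}$, of rational direction, satisfying $(a_{n+1})$, $(b_{n+1})$, $(c_{n+1})$ and
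$$P_n\Lambda_{n+1}|q_n\cdot u_{n+1}|\le\varepsilon_n. \tag{6.3}$$
This ends stage $n$.

### 6.3. Topological mixing

**Lemma 6.2.** *The maps $S_n=G_nRG_n^{-1}$ converge uniformly to a topologically mixing, area-preserving homeomorphism $S$.*

*Proof.* For $k\in\mathbb Z$ and $z\in\mathbb T^2$,
$$S_n^kG_{n-1}(z)=G_{n-1}\Big(z+k\alpha+\big(\Phi_n(t+k)-\Phi_n(t)\big)u_n\Big),\qquad t=P_n\,q_n\cdot z. \tag{6.4}$$
By $(b_n)$, the maps $S_n^k$ and $S_{n-1}^k$ are uniformly $\eta_n$-close when $|k|\le w_{n-1}$. Taking $k=\pm1$, we see that $S_n$ converges to a homeomorphism $S$, which preserves area. Moreover,
$$\sup_yd(S^ky,S_{n+1}^ky)\le\eta_{n+1}\quad\text{for }|k|\le w_{n+1}. \tag{6.5}$$

Let $k$ be an integer with $w_n\le k\le w_{n+1}$. We claim that $\Phi_n(t+k)-\Phi_n(t)$ takes every value in $[0,\Lambda_n]$ as $t$ ranges over $\mathbb R$. It vanishes at $t=0$. If $k\le W_n$, it equals $\Lambda_n$ when $t+k$ is the center of the highest tooth of a comb. If $k>W_n$, it equals $\Lambda_n$ when $t+k=P_n/3$. The claim follows by continuity.

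Now let $y,y'\in\mathbb T^2$ and $z=G_{n-1}^{-1}y$. By $(a_n)$, there is $r\in[0,\Lambda_n]$ such that $G_{n-1}(z+k\alpha+ru_n)$ is $\eta_n$-close to $y'$. Since $|q_n|\ge1/\varepsilon_n$, there is a point $z_1$ within $\varepsilon_n$ of $z$ at which the coefficient of $u_n$ in (6.4) equals $r$. By (6.1), the point $y_1=G_{n-1}z_1$ satisfies
$$d(y_1,y)<\eta_n,\qquad d(S_n^ky_1,y')<2\eta_n.$$

Next we choose $z_2$ within $\varepsilon_{n+1}$ of $G_n^{-1}y_1$, with $q_{n+1}\cdot z_2=0$, and we set $y_2=G_nz_2$. Since $\Phi_{n+1}(0)=\Phi_{n+1}(k)=0$, formula (6.4) gives $S_{n+1}^ky_2=G_n(z_2+k\alpha)$. By (6.1), the points $y_2$ and $S_{n+1}^ky_2$ are $\eta_{n+1}$-close to $y_1$ and $S_n^ky_1$, respectively. Using (6.5), we obtain
$$d(y_2,y)<2\eta_n,\qquad d(S^ky_2,y')<3\eta_n.$$
As $w_n$ increases to infinity, $S$ is topologically mixing. ∎

### 6.4. The finite rank extension

For $c\in\{1,2,3,4\}$ and integers $0\le t\le h_n(c)$, we set
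$$z_n(c,t)=\begin{cases}t\alpha&\text{if }c\le3,\\t\alpha+\kappa_n(t)u_n&\text{if }c=4.\end{cases}$$
Let $Z_n(c)$ be the word $\big(G_{n-1}z_n(c,t)\big)_{0\le t<h_n(c)}$, whose letters are points of $\mathbb T^2$.

**Lemma 6.3.** *For every $n\ge1$ there is a positive and proper morphism $\sigma_n$ on $\{1,2,3,4\}$ with the following property. If $\sigma_n(c)=c_1\cdots c_m$, then $Z_{n+1}(c)$ and $Z_n(c_1)\cdots Z_n(c_m)$ have the same length and are $2\eta_n$-close letter by letter.*

*Proof.* We fix $c$ and write $h=h_{n+1}(c)$. Let $\kappa=\kappa_{n+1}$ if $c=4$, and $\kappa=0$ otherwise. We set
$$\xi(t)=\kappa(t)u_{n+1}+\Psi_n(t)u_n,\qquad\tau_i=(i+\tfrac12)P_n.$$
The map $\xi$ is $\rho_n$-Lipschitz by Steps 2 and 3. For integers $t\in[0,h]$,
$$g_nz_{n+1}(c,t)=t\alpha+\kappa(t)u_{n+1}+\Phi_n\big(t+P_n\kappa(t)\,q_n\cdot u_{n+1}\big)u_n.$$
By (6.3), this point is within $\varepsilon_n$ of
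$$t\alpha+\xi(t)+\sum_i\kappa_n(t-\tau_i)u_n. \tag{6.6}$$

We have $h\ge P_n$ and $d(h\alpha,0)\le\varepsilon_{n+1}\le1/(8|q_n|)\le\varepsilon_n$. Since $h/P_n\equiv q_n\cdot h\alpha$ modulo $1$, the number $h/P_n$ is within $1/8$ of an integer $I\ge1$. Consequently $\xi(0)=\xi(h)=0$, and only the indices $0\le i<I$ contribute to (6.6).

We now move each comb to a time at which the drifting orbit is close to the origin. By the choice of $Q_n$, there is an integer $t_i=\lfloor\tau_i\rfloor+2j_iW_n$, with $0\le j_i\le Q_n$, such that
$$d(t_i\alpha+\xi(\tau_i),0)\le\varepsilon_n.$$
The interval $I_i=[t_i,t_i+h_n(4)]$ lies in $[\tau_i-D_n,\tau_i+D_n]$. On the latter interval $\Psi_n$ vanishes, so $|\xi(t)-\xi(\tau_i)|\le s_{n+1}D_n\le\varepsilon_n$. Hence
$$d\big(t\alpha+\xi(t),(t-t_i)\alpha\big)\le2\varepsilon_n\quad\text{for }t\in I_i. \tag{6.7}$$
Moreover, (6.2) and the Lipschitz bound give
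$$|\kappa_n(t-\tau_i)-\kappa_n(t-t_i)|\le s_n+\varepsilon_n, \tag{6.8}$$
and for each $t$ this difference is non-zero for at most one $i$.

The intervals of $[0,h]$ complementary to the $I_i$ have length at least $P_n/4\ge1/\rho_n$. At their endpoints, $d(t\alpha+\xi(t),0)\le3\varepsilon_n$, by (6.7) and the choice of $h_n(4)$. So we can cut them using Lemma 6.1. We label the resulting pieces $1$, $2$ or $3$, according to the length that was used, and we label each $I_i$ with $4$. Let $\sigma_n(c)$ be the sequence of labels. It starts with $123$, contains $4$ and ends with $1$.

Let $t$ be an integer in a piece with label $c'$ and left endpoint $\tau$. By (6.6), (6.7), (6.8) and Lemma 6.1,
$$d\big(g_nz_{n+1}(c,t),\ z_n(c',t-\tau)+ru_n\big)\le15\varepsilon_n$$
for some $r$ with $|r|\le s_n$. We apply $G_{n-1}$ and conclude with (6.1) and $(b_n)$. ∎

*Proof of Theorem 1.7.* Consider the ordered Bratteli diagram with vertex set $\{1,2,3,4\}$ at every level $n\ge1$, with $h_1(c)$ edges between the root and the vertex $c$ of level $1$, and with the morphism $\sigma_n$ read between levels $n$ and $n+1$. The morphisms are positive and proper, so the diagram is properly ordered. Its Vershik system $(X,T)$ is then a minimal Cantor system [HPS92], of topological rank at most $4$.

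The $n$th Kakutani–Rokhlin partition of $X$ consists of four clopen towers, of heights $h_n(c)$. The tower $c$ of level $n+1$ traverses the towers of level $n$ in the order given by $\sigma_n(c)$.

We define $\pi_n(x)=G_{n-1}z_n(c,t)$ when $x$ lies in floor $t$ of the tower $c$ of level $n$. By Lemma 6.3, the continuous maps $\pi_n$ converge uniformly to a continuous map $\pi\colon X\to\mathbb T^2$. The image of $\pi_n$ is $\eta_n$-dense by Step 1, so $\pi$ is onto.

We have $z_n(c,t+1)=z_n(c,t)+\alpha+ru_n$ with $|r|\le s_n$. Also, $z_n(c,h_n(c))$ is within $\varepsilon_n$ of $0=z_n(c',0)$ for every $c'$. By $(b_n)$ and (6.1), it follows that
$$d(\pi_nTx,S_{n-1}\pi_nx)\le2\eta_n\quad\text{for all }x\in X.$$
Letting $n\to\infty$ gives $\pi T=S\pi$.

Thus $(\mathbb T^2,S)$ is a factor of $(X,T)$, and in particular it is minimal. By Lemma 6.2 it is area-preserving and topologically mixing, so it is not equicontinuous. Hence $X$ is not an odometer, and it is conjugate to a subshift by Theorem 2.2(3). ∎

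## References

[AK70] D. V. Anosov and A. B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. *Trans. Moscow Math. Soc.* 23 (1970), 1–35.

[Aus88] J. Auslander. *Minimal Flows and Their Extensions*. North-Holland, 1988.

[BCE26] V. Berthé, P. Cecchi-Bernales and B. Espinoza. Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries. arXiv:2602.04833.

[BDM05] X. Bressaud, F. Durand and A. Maass. Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems. *J. London Math. Soc.* 72 (2005), 799–816.

[BJJ19] T. Banakh, E. Jabłońska and W. Jabłoński. The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb R^n$. *Topol. Methods Nonlinear Anal.* 54 (2019).

[BSTY19] V. Berthé, W. Steiner, J. M. Thuswaldner and R. Yassawi. Recognizability for sequences of morphisms. *Ergodic Theory Dynam. Systems* 39 (2019), 2896–2931.

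[CDK17] E. M. Coven, F. M. Dekking and M. S. Keane. Topological conjugacy of constant length substitution dynamical systems. *Indag. Math.* 28 (2017). arXiv:1401.0126.

[DDMP21] S. Donoso, F. Durand, A. Maass and S. Petite. Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity. *Trans. Amer. Math. Soc.* 374 (2021), 3453–3489.

[DHS99] F. Durand, B. Host and C. Skau. Substitutional dynamical systems, Bratteli diagrams and dimension groups. *Ergodic Theory Dynam. Systems* 19 (1999), 953–993.

[DL22] F. Durand and J. Leroy. Decidability of the isomorphism and the factorization between minimal substitution subshifts. *Discrete Anal.* (2022). arXiv:1806.04891.

[DM08] T. Downarowicz and A. Maass. Finite-rank Bratteli–Vershik diagrams are expansive. *Ergodic Theory Dynam. Systems* 28 (2008), 739–747.

[Dur00] F. Durand. Linearly recurrent subshifts have a finite number of non-periodic subshift factors. *Ergodic Theory Dynam. Systems* 20 (2000), 1061–1078.

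[Dur03] F. Durand. Corrigendum and addendum to "Linearly recurrent subshifts have a finite number of non-periodic factors". *Ergodic Theory Dynam. Systems* 23 (2003).

[Esp23] B. Espinoza. Symbolic factors of $\mathcal S$-adic subshifts of finite alphabet rank. *Ergodic Theory Dynam. Systems* 43 (2023). arXiv:2008.13689.

[Fay02] B. Fayad. Analytic mixing reparametrizations of irrational flows. *Ergodic Theory Dynam. Systems* 22 (2002), 437–468.

[GH22] N. Golestani and M. Hosseini. On topological rank of factors of Cantor minimal systems. *Ergodic Theory Dynam. Systems* 42 (2022).

[GM89] S. Glasner and D. Maon. Rigidity in topological dynamics. *Ergodic Theory Dynam. Systems* 9 (1989), 309–320.

[Hos86] B. Host. Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable. *Ergodic Theory Dynam. Systems* 6 (1986), 529–540.

[HPS92] R. H. Herman, I. F. Putnam and C. F. Skau. Ordered Bratteli diagrams, dimension groups and topological dynamics. *Internat. J. Math.* 3 (1992), 827–864.

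[Kat93] H. Kato. Continuum-wise expansive homeomorphisms. *Canad. J. Math.* 45 (1993), 576–598.

[Mañ79] R. Mañé. Expansive homeomorphisms and topological dimension. *Trans. Amer. Math. Soc.* 252 (1979), 313–319.
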